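\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bD}{{\bf D}}
\newcommand{\rad}{{\rm rad}}

\begin{document}

\title[Hereditary convexity and noncommutative domains]{Hereditary convexity and the classification of noncommutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, starting from the definitions, of Popescu's classification theorem for the noncommutative starlike domains $\bD_f^m$. The theorem says that the unital completely isometric isomorphisms $A(\bD_{f,\rad}^m)\to A(\bD_{g,\rad}^l)$ with completely contractive hereditary extension are exactly the compositions with free biholomorphic maps, and that the hereditary hypothesis is automatic when $m=l=1$.

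The proof rests on two facts: the domain is the hull of a single point with respect to hereditary polynomials, and the domain algebra is the uniform closure of the polynomials. It needs no Hardy algebras, no weighted coefficient estimates, and no substitution of one power series into another.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Noncommutative domains and hereditary polynomials
\item[2.] Domain algebras and polynomial approximation
\item[3.] Free biholomorphic maps and isomorphisms of domain algebras
\end{enumerate}
\quad References
}

\section*{Introduction}

Every automorphism of the disc algebra is a composition operator. The classical argument has two ingredients. The closed disc is polynomially convex, so the image of the coordinate function maps the disc into itself. The polynomials are dense, so the automorphism is composition with that map.

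In \cite{Po-class}, Popescu proved a theorem of this kind for the noncommutative domains
$$
\bD_f^m(\cH):=\{X\in B(\cH)^n:\ (id-\Phi_{f,X})^k(I)\geq 0 \text{ for } 1\leq k\leq m\},
$$
where $f=\sum a_\alpha Z_\alpha$ is a positive regular free holomorphic function and $\Phi_{f,X}(Y):=\sum a_\alpha X_\alpha YX_\alpha^*$. Their model theory had been developed in \cite{Po-domains} and \cite{Po-Berezin}. His main result \cite[Theorem 5.1]{Po-class} identifies the free biholomorphic maps between two such starlike domains with the unital completely isometric isomorphisms of the domain algebras that have completely contractive hereditary extension.

The original proof passes through a weighted Cauchy--Hadamard criterion, an identification of Hardy algebras based on a strong operator functional calculus, the corresponding identification of domain algebras, and a composition theorem \cite[Theorems 1.2, 2.1, 2.2, 3.3]{Po-class}. It then computes with radial limits of Fourier series. Our purpose is to show that the classical argument proves the whole theorem, provided that the convexity step uses \emph{hereditary polynomials} $h(X)=\sum c_{\alpha,\beta}X_\alpha X_\beta^*$.

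In Section 1, we construct the universal model $W$ and show that
$$
\bD_f^m(\cH)=\{T\in B(\cH)^n:\ \|h(T)\|\leq\|h(W)\| \text{ for every hereditary polynomial } h\}.
$$
We refer to this as hereditary convexity. In Section 2, we show that the domain algebra is the uniform closure of the polynomials. The point is that convergence at the one point $W$ forces uniform convergence on the domain. In Section 3, we deduce Popescu's theorem (Theorem \ref{main}). By hereditary convexity, the hereditary hypothesis says exactly that the images of the coordinate functions map one domain into the other. Everything else is checked on polynomials.

No result of \cite{Po-class} or \cite{Po-Berezin} is assumed. Besides the Taylor expansion of a vector-valued holomorphic function on the disc, the proof uses two textbook facts \cite[Chapters 2 and 3]{Pa}: a completely positive map $\Phi$ has norm $\|\Phi(I)\|$, and a unital contraction on an operator system is positive.

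Several of the ideas are due to others. Lemma \ref{model}, the inequality (i)$\implies$(ii) of Theorem \ref{hull}, and the Berezin kernel that proves it come from \cite{Po-Berezin}. We include proofs so that the argument is complete. The converse implication isolates and simplifies a step in the proof of \cite[Theorem 5.1]{Po-class}, and describing a class of operators by positivity of the hereditary calculus goes back to Agler \cite{Ag1}, \cite{Ag2}. The conclusion of Theorem \ref{approx} is essentially \cite[Theorem 2.2]{Po-class}. Recovering the map from the images of the generators is common to \cite{Po-class} and to the work of Arias and Latr\'emoli\`ere \cite{AL1}, who went on to classify the algebras with $m=1$ in terms of $f$ \cite{AL2}. Uniform closures of free polynomials are used in the same spirit for subvarieties of noncommutative operator balls in \cite{SSS}, \cite{SS}, and \cite{SSSS}. What we add is the reduction of Popescu's theorem, for all $m$ and $l$, to the two statements above, together with direct proofs of both.

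\section{Noncommutative domains and hereditary polynomials}

In this section we fix the notation, construct the universal model, and prove that the domains are hereditarily convex.

Throughout, $\cH$ is a separable infinite dimensional Hilbert space and $m,n$ are positive integers. Let $\FF_n^+$ be the free semigroup with generators $g_1,\ldots,g_n$ and identity $g_0$. For a word $\alpha=g_{i_1}\cdots g_{i_k}$ and a tuple $X$, write $|\alpha|=k$ and $X_\alpha=X_{i_1}\cdots X_{i_k}$, with $X_{g_0}=I$. Let $f=\sum a_\alpha Z_\alpha$ be a positive regular free holomorphic function. All we use about $f$ is that $a_\alpha\geq0$, $a_{g_0}=0$, and $a_{g_i}>0$. Define coefficients by the formal identities
$$
f^p=\sum_\alpha a_\alpha^{(p)}Z_\alpha,\qquad
(1-f)^{-m}=\sum_{p\geq0}\binom{p+m-1}{m-1}f^p=\sum_\alpha b_\alpha Z_\alpha .
$$
Then $a_\alpha^{(p)}\geq 0$ and $b_\alpha>0$.

The condition $\Phi_{f,X}(I)\leq I$ means that all finite partial sums of $\sum a_\alpha X_\alpha X_\alpha^*$ are at most $I$. In that case $\Phi_X:=\Phi_{f,X}$ is a completely positive contraction on $B(\cH)$. Since series of positive terms can be rearranged,
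\begin{equation}\label{powers}
\Phi_X^p(Y)=\sum_\alpha a_\alpha^{(p)}X_\alpha YX_\alpha^*,\qquad Y\geq 0,\ p\geq 0,
\end{equation}
with strong convergence. We abbreviate $\bD_f^m(\cH)$ to $\bD_f^m$. As in \cite{Po-class}, \emph{all domains are assumed to be starlike}, that is, $r\bD_f^m\subset\bD_f^m$ for $0\leq r<1$. Since $\Phi_{zX}=\Phi_{|z|X}$, this gives $z\bD_f^m\subset \bD_f^m$ for all complex $z$ with $|z|\leq 1$.

The full Fock space $F^2(H_n)$ has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$. The \emph{universal model} $W=(W_1,\ldots,W_n)$ is given by
$$
W_ie_\gamma:=\sqrt{b_\gamma/b_{g_i\gamma}}\;e_{g_i\gamma}.
$$
We identify $F^2(H_n)$ with $\cH$ by a fixed unitary.

\begin{lemma}\label{model}
The operators $W_i$ are bounded, and $W\in\bD_f^m$.
\end{lemma}

\begin{proof}
The series $(1-f)^{k-m}$ has nonnegative coefficients for $0\leq k\leq m$. Hence, coefficient by coefficient,
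\begin{equation}\label{coeff}
f(1-f)^{-m}=(1-f)^{-m}-(1-f)^{1-m}\leq(1-f)^{-m}.
\end{equation}
In particular $a_{g_i}b_\gamma\leq b_{g_i\gamma}$, so $W_i$ is bounded.

To a diagonal operator $De_\alpha=d_\alpha e_\alpha$ attach the series $\sigma(D):=\sum d_\alpha b_\alpha Z_\alpha$. Then $\sigma(I)=(1-f)^{-m}$, and $D\geq0$ exactly when $\sigma(D)$ has nonnegative coefficients. The operator $W_\beta DW_\beta^*$ multiplies $e_{\beta\gamma}$ by $d_\gamma b_\gamma/b_{\beta\gamma}$ and annihilates the other basis vectors. Thus $\sigma(W_\beta DW_\beta^*)=Z_\beta\,\sigma(D)$. Now \eqref{coeff} gives $\Phi_W(I)\leq I$, and $\sigma(\Phi_W(D))=f\sigma(D)$. Therefore $\sigma\big((id-\Phi_W)^k(I)\big)=(1-f)^{k-m}$, which has nonnegative coefficients for $1\leq k\leq m$.
\end{proof}

A \emph{hereditary polynomial} is a finite sum
$$
h(X)=\sum_{\alpha,\beta}X_\alpha X_\beta^*\otimes C_{\alpha,\beta},\qquad X\in B(\cH)^n,
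$$
whose coefficients $C_{\alpha,\beta}$ are square matrices of a common size. It is \emph{scalar} if that size is $1$. The operator system $\cS_f$ is the closed span of the operators $W_\alpha W_\beta^*$.

\begin{theorem}\label{hull}
For $T\in B(\cH)^n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T\in\bD_f^m$;
\item[(ii)] $\|h(T)\|\leq\|h(W)\|$ for every hereditary polynomial $h$;
\item[(iii)] $\|h(T)\|\leq\|h(W)\|$ for every scalar hereditary polynomial $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), fix $0\leq r<1$, and put $Y:=rT\in\bD_f^m$. Then $\Delta:=(id-\Phi_Y)^m(I)\geq0$ and $\|\Phi_Y\|=\|\Phi_Y(I)\|\leq r^2<1$. The binomial series and \eqref{powers} give
$$
I=(id-\Phi_Y)^{-m}(\Delta)=\sum_\alpha b_\alpha Y_\alpha\Delta Y_\alpha^*.
$$
So $Kx:=\sum_\alpha\sqrt{b_\alpha}\,e_\alpha\otimes\Delta^{1/2}Y_\alpha^*x$ defines an isometry $K:\cH\to F^2(H_n)\otimes\cH$. By the definition of $W_i$, we have $(W_i^*\otimes I)K=KY_i^*$. Hence $Y_\alpha Y_\beta^*=K^*(W_\alpha W_\beta^*\otimes I)K$, and $\|h(rT)\|\leq\|h(W)\|$. Letting $r\to1$ proves (ii), which contains (iii).

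Assume (iii). Then $h(W)\mapsto h(T)$ extends to a unital contraction $\theta:\cS_f\to B(\cH)$, which is therefore positive. Applying $\theta$ to the partial sums of $\Phi_W(I)\leq I$, we get $\Phi_T(I)\leq I$. For both $X=W$ and $X=T$, relation \eqref{powers} gives
\begin{equation}\label{abel}
\Phi_{rX}^p(I)=\sum_{d\geq0}r^{2d}\Big(\sum_{|\alpha|=d}a_\alpha^{(p)}X_\alpha X_\alpha^*\Big),\qquad 0\leq r\leq1.
\end{equation}
Taking $r=1$, we see that each inner sum lies between $0$ and $I$. So for $r<1$ the series converges in norm, $\Phi_{rW}^p(I)$ belongs to $\cS_f$, and $\theta(\Phi_{rW}^p(I))=\Phi_{rT}^p(I)$. Since $rW\in\bD_f^m$, it follows that
$$
(id-\Phi_{rT})^k(I)=\theta\big((id-\Phi_{rW})^k(I)\big)\geq0,\qquad 1\leq k\leq m.
$$
By \eqref{abel}, each $\Phi_{rT}^p(I)$ increases strongly to $\Phi_T^p(I)$ as $r\uparrow1$. Thus $(id-\Phi_T)^k(I)\geq0$ for $1\leq k\leq m$, which is (i).
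\end{proof}

We remark that (iii) is a closed condition on $T$. Thus a starlike domain $\bD_f^m$ is automatically norm closed, which is a further standing assumption in \cite{Po-class}.

For $T\in\bD_f^m$, the \emph{Berezin transform} $\cB_T:\cS_f\to B(\cH)$ is the unique bounded linear map with $\cB_T[W_\alpha W_\beta^*]=T_\alpha T_\beta^*$. It exists by Theorem \ref{hull}, and we need it only to state the main theorem.

\section{Domain algebras and polynomial approximation}

In this section we show that the domain algebra is the uniform closure of the polynomials, and that its norms are attained at $W$.

Let $\bD_{f,\rad}^m:=\bigcup_{0\leq r<1}r\bD_f^m$, a dense subset of $\bD_f^m$. A series $\chi=\sum c_\alpha Z_\alpha$ with scalar coefficients is \emph{free holomorphic} on $\bD_{f,\rad}^m$ if
$$
\chi(X):=\sum_{k\geq0}\ \sum_{|\alpha|=k}c_\alpha X_\alpha
$$
converges in norm at every $X\in\bD_{f,\rad}^m$. The function determines the series, because
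\begin{equation}\label{vacuum}
\chi(rW)e_{g_0}=\sum_\alpha r^{|\alpha|}c_\alpha b_\alpha^{-1/2}e_\alpha .
\end{equation}
The \emph{domain algebra} $A_f:=A(\bD_{f,\rad}^m)$ consists of the free holomorphic functions that extend to norm continuous functions on $\bD_f^m$. We denote the extension by the same letter. Matrices over $A_f$ carry the supremum norm $\|\cdot\|_\infty$, which is the same over $\bD_{f,\rad}^m$ as over $\bD_f^m$. Finally, $\cA_n(\bD_f^m)$ is the norm closed unital algebra generated by $W_1,\ldots,W_n$.

\begin{theorem}\label{approx}
The algebra $A_f$ is the uniform closure of the polynomials in $Z_1,\ldots,Z_n$ on $\bD_f^m$. The map $\chi\mapsto\widetilde\chi:=\chi(W)$ is a unital completely isometric isomorphism of $A_f$ onto $\cA_n(\bD_f^m)$, and $\chi(T)=\cB_T[\widetilde\chi]$ for all $T\in\bD_f^m$.
\end{theorem}

\begin{proof}
By Lemma \ref{model} and Theorem \ref{hull}, every matrix of polynomials satisfies
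\begin{equation}\label{max}
\|\chi\|_\infty=\|\chi(W)\|.
\end{equation}
Let $\cP$ be the uniform closure of the polynomials on $\bD_f^m$. Both \eqref{max} and the identity $\chi(T)=\cB_T[\chi(W)]$ pass to uniform limits. So all the assertions hold for $\cP$, and it remains to show that $A_f=\cP$.

Let $\chi\in A_f$. For $0\leq r<1$ put $\chi_r(X):=\chi(rX)$, $X\in\bD_f^m$. The partial sums of the series of $\chi_r$ are polynomials. They converge at $W$, so by \eqref{max} they converge uniformly, and $\chi_r\in\cP$. In the same way, the functions $\chi_r$ converge at $W$ as $r\to1$, because $\chi$ is continuous, so by \eqref{max} they converge uniformly. Their pointwise limit is $\chi$. Hence $\chi\in\cP$.

Conversely, let $\chi$ be the uniform limit of polynomials $p_j$. Then $\chi$ is continuous on $\bD_f^m$. By \eqref{vacuum} with $r=1$, the coefficient of $Z_\alpha$ in $p_j$ converges to some $c_\alpha$. Fix $X\in\bD_f^m$. The polynomials $z\mapsto p_j(zX)$ converge uniformly on the unit disc to $z\mapsto\chi(zX)$. This function is therefore holomorphic, and its Taylor coefficients are the limits of theirs:
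$$
\chi(zX)=\sum_{k\geq0}z^k\sum_{|\alpha|=k}c_\alpha X_\alpha,\qquad |z|<1,
$$
with norm convergence. Taking $z=r$, we conclude that $\chi\in A_f$.
\end{proof}

We remark that nothing changes if all Hilbert spaces are allowed in the definition of $A_f$ and its norms. Indeed, any tuple is a direct sum of tuples on separable spaces, and each of these has an ampliation acting on $\cH$. So starlikeness and the inequality in Theorem \ref{hull}(ii) hold on every Hilbert space, and the proof above applies there as well.

\section{Free biholomorphic maps and isomorphisms of domain algebras}

In this section we prove the classification theorem. Let $\bD_g^l\subset B(\cH)^q$ be a second starlike domain, with universal model $V$, operator system $\cS_g$, and domain algebra $A_g:=A(\bD_{g,\rad}^l)$.

The set $Bih(\bD_g^l,\bD_f^m)$ of \emph{free biholomorphic maps} consists of the homeomorphisms $\varphi:\bD_g^l\to\bD_f^m$ such that $\varphi$ and $\varphi^{-1}$ are free holomorphic on the radial parts. Equivalently, $\varphi$ is a bijection, its components lie in $A_g$, and those of $\varphi^{-1}$ lie in $A_f$. For an $n$-tuple $\varphi$ of elements of $A_g$, we write $\widetilde\varphi:=\varphi(V)$.

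A unital isomorphism $\Psi:A_f\to A_g$ induces an isomorphism $\widehat\Psi:\cA_n(\bD_f^m)\to\cA_q(\bD_g^l)$ by $\widehat\Psi(\chi(W)):=\Psi(\chi)(V)$. Following \cite{Po-class}, we say that $\Psi$ has \emph{completely contractive hereditary extension} if
$$
W_\alpha W_\beta^*\mapsto\widehat\Psi(W_\alpha)\widehat\Psi(W_\beta)^*
\quad\text{and}\quad
V_\alpha V_\beta^*\mapsto\widehat\Psi^{-1}(V_\alpha)\widehat\Psi^{-1}(V_\beta)^*
$$
define completely contractive linear maps $\cS_f\to\cS_g$ and $\cS_g\to\cS_f$. The next lemma gives the geometric meaning of this condition.

\begin{lemma}\label{symbol}
Let $\Psi:A_f\to A_g$ be a unital isomorphism, and set
$$
\varphi:=(\Psi(Z_1),\ldots,\Psi(Z_n)),\qquad \xi:=(\Psi^{-1}(Z_1),\ldots,\Psi^{-1}(Z_q)).
$$
Then $\Psi$ has completely contractive hereditary extension if and only if
\begin{equation}\label{into}
\varphi(\bD_g^l)\subset\bD_f^m\quad\text{and}\quad\xi(\bD_f^m)\subset\bD_g^l .
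\end{equation}
\end{lemma}

\begin{proof}
The first map in the definition is $h(W)\mapsto h(\varphi(V))$. Its values lie in $\cS_g$, since each $\varphi_i(V)$ lies in $\cA_q(\bD_g^l)$. So it is well defined and completely contractive if and only if
\begin{equation}\label{her}
\|h(\varphi(V))\|\leq\|h(W)\|\quad\text{for every hereditary polynomial } h.
\end{equation}
If $\varphi(\bD_g^l)\subset\bD_f^m$, then $\varphi(V)\in\bD_f^m$, and \eqref{her} holds by Theorem \ref{hull}.

Conversely, assume \eqref{her} and let $X\in\bD_g^l$. If $p$ is an $n$-tuple of polynomials, then $h\circ p$ is again a hereditary polynomial, so $\|h(p(X))\|\leq\|h(p(V))\|$. By Theorem \ref{approx} we may let $p$ tend uniformly to $\varphi$, which gives
$$
\|h(\varphi(X))\|\leq\|h(\varphi(V))\|\leq\|h(W)\|.
$$
By Theorem \ref{hull}, $\varphi(X)\in\bD_f^m$. The same argument applies to $\Psi^{-1}$ and $\xi$.
\end{proof}

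We can now prove Popescu's theorem.

\begin{theorem}\label{main}
Let $f$ and $g$ be positive regular free holomorphic functions in $n$ and $q$ indeterminates, let $m,l\geq1$, and suppose that $\bD_f^m$ and $\bD_g^l$ are starlike. For a map $\Psi:A(\bD_{f,\rad}^m)\to A(\bD_{g,\rad}^l)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Psi$ is a unital completely isometric isomorphism with completely contractive hereditary extension;
\item[(ii)] there is $\varphi\in Bih(\bD_g^l,\bD_f^m)$ such that $\Psi(\chi)=\chi\circ\varphi$ for all $\chi\in A(\bD_{f,\rad}^m)$.
\end{enumerate}
Every $\varphi\in Bih(\bD_g^l,\bD_f^m)$ arises in this way, and $\widehat\Psi(\widetilde\chi)=\cB_{\widetilde\varphi}[\widetilde\chi]$ for all $\widetilde\chi\in\cA_n(\bD_f^m)$. If $m=l=1$, then every unital completely isometric isomorphism has completely contractive hereditary extension.
\end{theorem}

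\begin{proof}
Assume (i), and define $\varphi$ and $\xi$ as in Lemma \ref{symbol}, so that \eqref{into} holds. Then
$$
\Psi(\chi)=\chi\circ\varphi\quad(\chi\in A_f),\qquad \Psi^{-1}(\zeta)=\zeta\circ\xi\quad(\zeta\in A_g).
$$
Indeed, these identities hold for polynomials, both sides are continuous in the supremum norm, and the polynomials are dense by Theorem \ref{approx}. In particular,
$$
\xi_j\circ\varphi=\Psi(\xi_j)=Z_j,\qquad \varphi_i\circ\xi=\Psi^{-1}(\varphi_i)=Z_i .
$$
So $\xi=\varphi^{-1}$, and (ii) holds.

Now let $\varphi$ be any element of $Bih(\bD_g^l,\bD_f^m)$. Composition with a bijection preserves pointwise operations and all matrix supremum norms. Composition with $\varphi$ sends polynomials into $A_g$, so by Theorem \ref{approx} it sends $A_f$ into $A_g$. Likewise, composition with $\varphi^{-1}$ sends $A_g$ into $A_f$. Hence $\Psi(\chi):=\chi\circ\varphi$ is a unital completely isometric isomorphism of $A_f$ onto $A_g$. The tuples attached to it in Lemma \ref{symbol} are $\varphi$ and $\varphi^{-1}$, which satisfy \eqref{into}. This proves (i). Moreover, by Theorem \ref{approx},
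$$
\widehat\Psi(\widetilde\chi)=\chi(\varphi(V))=\cB_{\widetilde\varphi}[\widetilde\chi].
$$

Finally, let $m=l=1$, let $\Psi$ be a unital completely isometric isomorphism, and define $\varphi$ and $\xi$ as in Lemma \ref{symbol}. Consider the rows of polynomials
$$
R_N:=\big[\sqrt{a_\alpha}\,Z_\alpha:\ 1\leq|\alpha|\leq N\big],\qquad N\geq1.
$$
By definition, a tuple $T$ lies in $\bD_f^1$ if and only if $\|R_N(T)\|\leq1$ for all $N$. Applying $\Psi$ to each entry of $R_N$, we get $\|R_N\circ\varphi\|_\infty=\|R_N\|_\infty\leq1$. Therefore $\varphi(\bD_g^1)\subset\bD_f^1$. By symmetry $\xi(\bD_f^1)\subset\bD_g^1$, and Lemma \ref{symbol} completes the proof.
\end{proof}

When $m=1$ the domain is always starlike, since $\Phi_{f,rX}(I)\leq\Phi_{f,X}(I)$. So we also recover \cite[Corollary 5.2]{Po-class}.

\begin{corollary}
There is a free biholomorphic map between $\bD_f^1$ and $\bD_g^1$ if and only if there is a completely isometric isomorphism between $\cA_n(\bD_f^1)$ and $\cA_q(\bD_g^1)$.
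\end{corollary}

We remark that the proof of (i)$\implies$(ii) uses less than (i). It is enough that $\Psi$ and $\Psi^{-1}$ be bounded and that the two hereditary maps be contractive, because Theorem \ref{hull}(iii) involves only scalar hereditary polynomials. The complete isometry of $\Psi$ is then a consequence.

\end{document}
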